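\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Carmichael numbers in the sequence $\{2^nk+1\}_{n\ge 1}$]
{A polynomial bound for Carmichael numbers in the sequence $\{2^nk+1\}_{n\ge 1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $k\ge 3$ is odd and $2^nk+1$ is a Carmichael number, then $n<10^{11}\tau(k)^5(\log k)^4$. The previous general bound was exponential in $\tau(k)^2(\log k)^2\omega(k)$. We also show that, for each $\varepsilon>0$, infinitely many Carmichael numbers have $n>(\log k)^{1-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

No odd $k$ is known for which the sequence $\{2^nk+1\}_{n\ge 1}$ can be shown to contain infinitely many primes. The corresponding question for Carmichael numbers has been settled: Cilleruelo, Luca and Pizarro-Madariaga \cite{CLP} showed that only finitely many of them occur in any such sequence. This paper is about how far out in the sequence they can be.

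Recall that a composite number $N$ is Carmichael if it divides $a^N-a$ for every integer $a$. There are infinitely many such numbers \cite{AGP}. Each of them can be written as $2^nk+1$ with $n\ge 1$ and $k$ odd, and $k=1$ does not occur (see \cite{Wr}).

As usual, $\tau(k)$ counts the positive divisors of $k$, $\omega(k)$ counts its distinct prime factors, and $\log$ is the natural logarithm. The main theorem of \cite{CLP} says that if $2^nk+1$ is Carmichael, then
\begin{equation}
\label{eq:old}
n<2^{2\times 10^7\tau(k)^2(\log k)^2\omega(k)}.
\end{equation}
As far as we know, this has remained the only bound valid for all $k$. We replace it by one which is polynomial in $\tau(k)$ and $\log k$.

\begin{theorem}
\label{thm:1}
Every Carmichael number $N=2^nk+1$ with $k\ge 3$ odd satisfies
\begin{equation}
\label{eq:new}
n<10^{11}\,\tau(k)^5(\log k)^4.
\end{equation}
\end{theorem}

The right-hand side of \eqref{eq:old} exceeds $k^{\log k}$, while that of \eqref{eq:new} is $k^{o(1)}$. More precisely, we have the following.

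\begin{corollary}
\label{cor:1}
Every sufficiently large Carmichael number $N=2^nk+1$ with $k$ odd satisfies
$$
n<k^{4/\log\log k}\qquad\text{and}\qquad k>(\log N)^{\frac14\log\log\log N}.
$$
\end{corollary}

The proof of \eqref{eq:old} rests on the quantitative Subspace Theorem, used in the manner of \cite{BCZ}, on a count of $S$-unit points on curves, and on linear forms in logarithms. The proof of Theorem \ref{thm:1} is elementary. We keep from \cite{CLP} the classification of the prime factors $2^md+1$ of $N$ and the congruence \eqref{eq:cong} below. Our point of departure is that the relevant exponents $m$ lie in a narrow range, so that a gap principle can do the work of the Subspace Theorem. For fixed $d$, a determinant shows that prime factors with nearby exponents give points on a single rational curve. Determinants are used in this way in the gap principles of Schmidt \cite{Sch} and in the method of Bombieri and Pila \cite{BP}. We then count the points on the curve by looking at their valuations at a prime dividing $d$.

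Sharper results are known for special $k$ or $N$. There is no Carmichael number $2^nk+1$ when $k$ is a prime \cite{AL} or the square of a prime \cite{LR}, and $1729$ is the only one when $k$ is the cube of a prime \cite{L1729,RU}. Luca \cite{Lu} proved that $n<25e^4\log p$ when $k=p^e$ with $e\ge 5$ odd and $p>e$ prime, and that only finitely many $p$ occur for each such $e$. Banks, Finch, Luca, Pomerance and St\u anic\u a \cite{BFLS} showed that for almost all odd $k$ the sequence has no Carmichael term. They also obtained $n\le 150\,\omega(k)^2\log k$ for composite $N$ under the stronger hypothesis $\varphi(N)\mid N-1$.

In the opposite direction, a variant of the construction in \cite{AGP} shows that no general bound for $n$ can be much smaller than $\log k$.

\begin{theorem}
\label{thm:2}
For every $\varepsilon>0$ there are infinitely many Carmichael numbers $2^nk+1$ with $k$ odd and $n>(\log k)^{1-\varepsilon}$.
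\end{theorem}

A gap remains between the two theorems. We do not claim that the exponents in \eqref{eq:new} are best possible, and we have not been able to decide whether $n$ is always bounded by a fixed power of $\log k$. Theorem \ref{thm:1} gives such a bound whenever $\tau(k)$ is itself bounded by a fixed power of $\log k$.

Section \ref{sec:prelim} deals with the size of the prime factors of $N$. Sections \ref{sec:det} and \ref{sec:val} contain our two tools, Lemmas \ref{lem:det} and \ref{lem:val}. The theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminary considerations}
\label{sec:prelim}

We write $\lg x$ for the logarithm of $x$ in base $2$ and $\nu_\ell$ for the $\ell$-adic valuation. We begin with Korselt's criterion.

\begin{lemma}
\label{lem:korselt}
A composite number $N$ is Carmichael exactly when it is squarefree and $p-1$ divides $N-1$ for each prime $p\mid N$.
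\end{lemma}

For the rest of this section, $N=2^nk+1$ is Carmichael, $k\ge 3$ is odd, and $L=\lg k$. By Lemma \ref{lem:korselt}, $N$ is a product of distinct primes $p=2^md+1$ with $d\mid k$ and $1\le m\le n$. Suppose that $n=qm+r$ with integers $q\ge 0$ and $r$. Multiplying $2^nk\equiv -1\pmod p$ by $(-d)^q$ and using $-2^md\equiv 1\pmod p$, we get
\begin{equation}
\label{eq:cong}
2^rk\equiv -(-d)^q\pmod p.
\end{equation}

The prime factors with $d=1$ are Fermat primes, and they contribute very little.

\begin{lemma}
\label{lem:fermat}
The product of the prime factors of $N$ with $d=1$ is less than $k^4$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2]{CLP}, every Fermat prime dividing $N$ is less than $k^2$. If $2^{2^\alpha}+1$ is the largest one, the product is at most $\prod_{\beta=0}^{\alpha}(2^{2^\beta}+1)=2^{2^{\alpha+1}}-1<k^4$.
\end{proof}

The next lemma is a version of \cite[Lemmas 3 and 4]{CLP}. We include a proof because we need $d$, rather than $k$, under the square root.

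\begin{lemma}
\label{lem:size}
With at most one exception, the prime factors $p=2^md+1$ of $N$ with $d>1$ satisfy
\begin{equation}
\label{eq:size}
m<\max\{\sqrt{2n\lg d},\,2L\}.
\end{equation}
If there is an exceptional prime $p$, then $N/p>2^{2n/3}$.
\end{lemma}

\begin{proof}
Write $n=qm+r$ with $|r|\le m/2$, so that $1\le q\le n/m+1/2$. By \eqref{eq:cong}, the prime $p$ divides the numerator of $2^rk+(-d)^q$, whose absolute value is at most $2^{m/2}(d^q+k)$. If this numerator is nonzero, then
$$
2^{m/2}<d^{\,n/m-1/2}+\frac kd\le\Big(\frac1{\sqrt3}+\frac13\Big)\max\{d^{\,n/m},k\}<\max\{d^{\,n/m},k\},
$$
which gives \eqref{eq:size}.

If the numerator is zero, then $r=0$, $q$ is odd and $k=d^q$. Hence $N-1=(p-1)^q$, and $q\ge 3$ because $N\ne p$. Since $p$ is prime, $p-1$ is not a perfect power with an odd exponent larger than $1$. So $q$ is the largest odd integer for which $N-1$ is a $q$th power, and this determines $p$. Finally, $p<2(N-1)^{1/3}$, whence $N/p>2^{2n/3}k^{2/3}/2>2^{2n/3}$.
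\end{proof}

\section{A gap principle}
\label{sec:det}

Suppose that several small integer points are congruent to one rational point, each modulo its own large prime. The following lemma places them on the graph of a rational function.

\begin{lemma}
\label{lem:det}
Let $I\ge 1$ be an integer, let $X,Y,Z$ be nonzero integers, and let $\xi,\eta\ge 1$ be real numbers such that
\begin{equation}
\label{eq:dethyp}
(2I+2)\,\xi^I\eta\,\max\{|Y|,|Z|\}^{1/(I+1)}\le |X|.
\end{equation}
Let $p_1,\ldots,p_R$ be distinct primes larger than $|X|$. For $1\le t\le R$, let $x_t,y_t$ be integers with $|x_t|\le\xi$, $|y_t|\le\eta$ and
$$
Xx_t\equiv 1\pmod{p_t},\qquad Zy_t\equiv Y\pmod{p_t}.
$$
Then there are polynomials $A,B\in\Z[T]$ of degree at most $I$, not both zero, such that $A(x_t)=y_tB(x_t)$ for all $t$.
\end{lemma}

\begin{proof}
Consider the following vectors of $\Z^{2I+2}$:
\begin{align*}
{\bf w}_t&=(1,\,x_t,\,\ldots,\,x_t^I,\ y_t,\,y_tx_t,\,\ldots,\,y_tx_t^I),\\
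{\bf v}&=(ZX^I,\,ZX^{I-1},\,\ldots,\,Z,\ YX^I,\,YX^{I-1},\,\ldots,\,Y).
\end{align*}
We have to show that the ${\bf w}_t$ do not span $\Q^{2I+2}$. Suppose that they do. Since ${\bf v}\ne{\bf 0}$, some $2I+1$ of them form a basis together with ${\bf v}$. Let $D\ne 0$ be the determinant having these basis vectors as rows. As ${\bf v}\equiv ZX^I{\bf w}_t\pmod{p_t}$, each of the $2I+1$ corresponding primes divides $D$. Therefore $|D|>|X|^{2I+1}$.

Now divide the row ${\bf v}$ by $\max\{|Y|,|Z|\}|X|^I$, so that its entries have absolute value at most $1$. The entries of the successive columns are then bounded by $1,\xi,\ldots,\xi^I,\eta,\eta\xi,\ldots,\eta\xi^I$. Hadamard's inequality and \eqref{eq:dethyp} give
$$
|D|\le\max\{|Y|,|Z|\}\,|X|^I(2I+2)^{I+1}\xi^{I(I+1)}\eta^{I+1}\le|X|^{2I+1},
$$
a contradiction.
\end{proof}

\section{Values of polynomials at powers of two}
\label{sec:val}

For an odd prime $\ell$, the powers of $2$ are well separated $\ell$-adically. As a result, the valuation of a polynomial at these points varies little, whatever its coefficients may be.

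\begin{lemma}
\label{lem:val}
Let $\ell$ be an odd prime, let $\mathcal E$ be a nonempty set of integers in $[0,\Delta]$, and let $A\in\Z[T]$ be nonzero of degree at most $I$. Then there are a number $c$ and a set $\mathcal E'$, obtained by removing at most $I$ elements from $\mathcal E$, such that $A(2^e)\ne 0$ for $e\in\mathcal E'$ and
$$
\sum_{e\in\mathcal E'}\big|\nu_\ell(A(2^e))-c\big|\le\frac{3I\Delta}{2\lg\ell}.
$$
\end{lemma}

\begin{proof}
Let $z$ be the order of $2$ modulo $\ell$ and put $w=\nu_\ell(2^z-1)$. Then $1\le w<z/\lg\ell$, and $\nu_\ell(2^{zi}-1)=w+\nu_\ell(i)$ for all $i\ge 1$. Thus, for every real $x\ge 0$,
\begin{equation}
\label{eq:lte}
\sum_{1\le i\le x}\nu_\ell(2^i-1)=w\lfloor x/z\rfloor+\nu_\ell(\lfloor x/z\rfloor!)\le\Big(w+\frac12\Big)\frac xz\le\frac{3x}{2\lg\ell}.
\end{equation}

Extend $\nu_\ell$ to an algebraic closure of $\Q_\ell$ and write $A=a\prod_\alpha(T-\alpha)$ there, with the roots repeated according to multiplicity. If $\nu_\ell(\alpha)<0$, then $\nu_\ell(2^e-\alpha)=\nu_\ell(\alpha)$ for all $e$. We take
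$$
c=\nu_\ell(a)+\sum_{\nu_\ell(\alpha)<0}\nu_\ell(\alpha).
$$
For each of the other roots $\alpha$, choose $e_\alpha\in\mathcal E$ at which $\nu_\ell(2^e-\alpha)$ is largest, allowing the value $\infty$. Let $\mathcal E'$ be $\mathcal E$ with all the $e_\alpha$ removed. For such a root and for $e\in\mathcal E'$, the ultrametric inequality gives
$$
0\le\nu_\ell(2^e-\alpha)\le\nu_\ell(2^e-2^{e_\alpha})=\nu_\ell(2^{|e-e_\alpha|}-1).
$$
In particular $A(2^e)\ne 0$. Applying \eqref{eq:lte} with $x=e_\alpha$ and with $x=\Delta-e_\alpha$, we get $\sum_{e\in\mathcal E'}\nu_\ell(2^e-\alpha)\le 3\Delta/(2\lg\ell)$. It remains to sum over these roots, of which there are at most $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof1}

We abbreviate $\tau=\tau(k)$, $\omega=\omega(k)$ and $L=\lg k$. Suppose that $N=2^nk+1$ is Carmichael and that \eqref{eq:new} fails. Since $(\log 2)^4>1/5$, we then have
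\begin{equation}
\label{eq:large}
n>2\times 10^{10}\,\tau^5L^4.
\end{equation}

Fix a divisor $d>1$ of $k$ and put
$$
\lambda=\lg d,\qquad H=n\lambda.
$$
Let $\mathcal M_d$ be the set of positive integers $m\le\sqrt{2H}$ for which $2^md+1$ is a prime factor of $N$. To bound the sum of its elements, we cut the range of $m$ at the points
$$
M_j=\sqrt{8H/j}\qquad(4\le j\le J),\qquad\text{where}\quad J=\lfloor H^{1/5}\rfloor.
$$
Note that $M_4=\sqrt{2H}$. Since $\tau\ge 2$ and $L\ge\lambda\ge\lg 3$, inequality \eqref{eq:large} gives $H>10^{12}$ and $H^{2/5}>10^4L$. Hence
\begin{equation}
\label{eq:J}
J\ge 250,\qquad J\ge 0.99H^{1/5},\qquad M_J\ge H^{2/5}\ge\max\{250J,\,10^4L\}.
\end{equation}

\begin{lemma}
\label{lem:box}
Assume \eqref{eq:large} and let $4\le j<J$. Then the number of elements of $\mathcal M_d$ in the interval $(M_{j+1},M_j]$ is at most
$$
3j+\frac{64\lambda}{j}+14\sqrt{\frac{\omega M_j}{j}}.
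$$
\end{lemma}

\begin{proof}
Put $M=M_{j+1}$, $\Delta=M_j-M$ and $I=\lfloor j/4\rfloor\ge 1$. From $M_j/M=\sqrt{1+1/j}$ we get
\begin{equation}
\label{eq:Delta}
M_j\le 1.12M,\qquad\Delta\le\frac{M}{2j},\qquad I\Delta\le\frac M8.
\end{equation}
For $m\in\mathcal M_d\cap(M,M_j]$, write $n=q(m)m+r(m)$ with $0\le r(m)<m$. We sort these $m$ into four classes, according to the value of $i\in\{0,1,2,3\}$ for which
$$
iM_j/4\le r(m)<(i+1)M_j/4.
$$
Let $\mathcal C$ be a nonempty class, and put
$$
m_0=\min\mathcal C,\qquad q_0=q(m_0),\qquad r_0=\lceil iM_j/4\rceil.
$$

We first show that $\mathcal C$ gives points on a curve. For $m\in\mathcal C$, define the nonzero integers
$$
x_m=2^{m-m_0},\qquad y_m=2^{r(m)-r_0}(-d)^{q_0-q(m)},
$$
and let
$$
X=-2^{m_0}d,\qquad Y=-(-d)^{q_0},\qquad Z=2^{r_0}k.
$$
The primes $2^md+1$ with $m\in\mathcal C$ are distinct and larger than $|X|$. Modulo $2^md+1$ we have $Xx_m\equiv 1$, and also $Zy_m\equiv Y$ by \eqref{eq:cong}.

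Let us verify \eqref{eq:dethyp}. We may take $\xi=2^\Delta$. Since $H=jM_j^2/8$, it follows from \eqref{eq:Delta} that
$$
(q_0-q(m))\lambda\le\frac HM-\frac H{M_j}+\lambda=\frac{jM_j\Delta}{8M}+\lambda\le\frac{M_j}{16}+\lambda\le 0.07M+\lambda.
$$
Also $r(m)-r_0\le M_j/4\le 0.28M$, so we may take $\lg\eta=0.35M+\lambda$. Next,
$$
\lg|Y|=q_0\lambda\le\frac HM=\frac{(j+1)M}{8}\le\frac{(I+1)M}{2}.
$$
Since $M\ge M_J$, we find from \eqref{eq:J} and \eqref{eq:Delta} that
$$
\lg Z\le 0.84M+1+L\le M\le\frac{(I+1)M}{2}
$$
and that $\lg(2I+2)\le J\le 0.004M$. Altogether, the logarithm in base $2$ of the left-hand side of \eqref{eq:dethyp} is at most
$$
0.004M+0.125M+(0.35M+\lambda)+0.5M<m_0+\lambda=\lg|X|.
$$
Thus Lemma \ref{lem:det} provides $A,B\in\Z[T]$ of degree at most $I$, not both zero, with
\begin{equation}
\label{eq:curve}
A(x_m)=y_mB(x_m)\qquad\text{for all }m\in\mathcal C.
\end{equation}

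We now count the solutions of \eqref{eq:curve}. If one of $A$ and $B$ is zero, the other vanishes at all the $x_m$, and so $\#\mathcal C\le I$. Assume that both are nonzero. Let $\ell^g$ be the largest prime power dividing $d$. Then $\ell$ is odd and
$$
g\lg\ell\ge\lambda/\omega.
$$
Apply Lemma \ref{lem:val} to $A$ and to $B$, with $\mathcal E=\{m-m_0:m\in\mathcal C\}$. Removing the two sets of exceptions leaves a set $\mathcal C'\subseteq\mathcal C$ with $\#\mathcal C'\ge\#\mathcal C-2I$. For $m\in\mathcal C'$, equation \eqref{eq:curve} shows that
$$
\nu_\ell(A(x_m))-\nu_\ell(B(x_m))=\nu_\ell(y_m)=g(q_0-q(m)).
$$
Consequently, there is a number $c$ such that
\begin{equation}
\label{eq:flat}
\sum_{m\in\mathcal C'}|q(m)-c|\le\frac{3I\Delta}{g\lg\ell}\le\frac{3\omega M}{8\lambda}.
\end{equation}

On the other hand, $q(m)=\lfloor n/m\rfloor$ decreases at a definite rate. List the elements of $\mathcal C'$ as $m_1<m_2<\cdots$ and put $s=\lfloor\#\mathcal C'/2\rfloor$. For $1\le t\le s$ we have $m_{t+s}-m_t\ge s$, so
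$$
|q(m_t)-c|+|q(m_{t+s})-c|\ge q(m_t)-q(m_{t+s})\ge\frac{ns}{M_j^2}-1=\frac{js}{8\lambda}-1.
$$
Summing over $t$ and comparing with \eqref{eq:flat}, we obtain $js^2\le 8\lambda s+3\omega M$. Hence $s\le 8\lambda/j+\sqrt{3\omega M/j}$. As $\#\mathcal C\le 2I+2s+1$, we conclude that in every case
$$
\#\mathcal C\le\frac j2+1+\frac{16\lambda}{j}+2\sqrt{\frac{3\omega M}{j}}.
$$
The lemma follows on adding the four classes, because $2j+4\le 3j$ and $8\sqrt3<14$.
\end{proof}

We next put the intervals together.

\begin{lemma}
\label{lem:sum}
Assume \eqref{eq:large}. Then
$$
\sum_{m\in\mathcal M_d}m\le 10H^{4/5}+203\,\omega^{1/2}H^{3/4}+210\,\lambda H^{1/2}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:J}, the sum of all positive integers $m\le M_J$ is at most
$$
\frac{M_J(M_J+1)}{2}\le 1.01\times\frac{4H}{J}\le 4.1H^{4/5}.
$$
For the larger elements of $\mathcal M_d$, we multiply the bound of Lemma \ref{lem:box} by $M_j$ and sum over $4\le j<J$. The three terms of that bound contribute at most
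\begin{align*}
3\sqrt{8H}\int_0^Jx^{1/2}\,dx&\le 5.7H^{4/5},\\
64\lambda\sqrt{8H}\int_3^\infty x^{-3/2}\,dx&\le 210\,\lambda H^{1/2},\\
14\,\omega^{1/2}(8H)^{3/4}\int_3^\infty x^{-5/4}\,dx&\le 203\,\omega^{1/2}H^{3/4},
\end{align*}
respectively.
\end{proof}

We can now finish the proof of Theorem \ref{thm:1}. For a divisor $d>1$ of $k$, put
$$
N_d=\prod_{m\in\mathcal M_d}(2^md+1),
$$
and let $N_1$ be the product of the Fermat primes dividing $N$. For $d>1$ we have $\lg(2^md+1)\le m+2L$, $\#\mathcal M_d\le\sqrt{2H}$ and $H\le nL$. So Lemma \ref{lem:sum} yields
\begin{equation}
\label{eq:Nd}
\lg N_d\le 10(nL)^{4/5}+203\,\omega^{1/2}(nL)^{3/4}+213L(nL)^{1/2}.
\end{equation}
By Lemma \ref{lem:fermat}, this is true for $d=1$ as well.

In view of \eqref{eq:large}, the maximum in \eqref{eq:size} equals $\sqrt{2n\lg d}$. Since $N$ is squarefree, Lemma \ref{lem:size} shows that
$$
\prod_{d\mid k}N_d>2^{2n/3}.
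$$
We sum \eqref{eq:Nd} over the $\tau$ divisors of $k$ and divide by $n$, getting
$$
\frac23<10\Big(\frac{\tau^5L^4}{n}\Big)^{1/5}+203\Big(\frac{\omega^2\tau^4L^3}{n}\Big)^{1/4}+213\Big(\frac{\tau^2L^3}{n}\Big)^{1/2}.
$$
As $\omega\le\tau$ and $\omega\le L$, inequality \eqref{eq:large} shows that each of the three fractions in parentheses is less than $(2\times 10^{10})^{-1}$. Since $376^4<2\times 10^{10}$, the right-hand side is less than
$$
0.1+\frac{203}{376}+0.01<0.65.
$$
This contradiction proves Theorem \ref{thm:1}. \qed

\begin{proof}[Proof of Corollary \ref{cor:1}]
By Theorem \ref{thm:1}, $k$ tends to infinity with $N$. Wigert's bound $\log\tau(k)\le(\log 2+o(1))\log k/\log\log k$, together with \eqref{eq:new} and $5\log 2<4$, shows that both $n$ and $\log N$ are less than $k^{4/\log\log k}$ for large $N$. In particular $k>\log N$, and therefore
$$
4\log k>\log\log N\,\log\log k>\log\log N\,\log\log\log N,
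$$
which is the second inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
\label{sec:proof2}

We follow the construction of Alford, Granville and Pomerance \cite{AGP}, arranging that all the primes be congruent to $1$ modulo a large power of $2$. Write $\pi(x;u,1)$ for the number of primes $p\le x$ with $p\equiv 1\pmod u$. Besides the Brun--Titchmarsh inequality $\pi(x;u,1)\le 2x/(\varphi(u)\log(x/u))$, valid for $x>u$, we use three known results.

\begin{itemize}
\item[(1)] There is a constant $c>0$ such that, for infinitely many integers $f$, more than $\exp(c\log f/\log\log f)$ primes $\ell$ satisfy $\ell-1\mid f$ (Adleman, Pomerance and Rumely \cite{APR}).
\item[(2)] In a finite abelian group $G$ of exponent dividing $f$, every sequence of at least $f(1+\log\#G)$ elements has a nonempty subsequence with product $1$ (van Emde Boas and Kruyswijk; see \cite[Theorem 1.1]{AGP}).
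\item[(3)] There is an absolute constant $C\ge 1$ with the following property. For every large $Q$ there is a number $B_Q$, equal to $1$ or to an odd prime, such that
$$
\pi(x;u,1)\gg\frac{x}{\varphi(u)\log x}
$$
whenever $u\le Q$, $\gcd(u,B_Q)=1$ and $x\ge Q^C$. This is Gallagher's prime number theorem \cite{Ga} combined with the Landau--Page theorem; see \cite[Section 2]{FMT}.
\end{itemize}
All implied constants in this section are absolute.

Take a large $f$ as in (1), and put
$$
w=\lfloor(\log f)^2\rfloor,\qquad a=\lfloor 2^w/f^3\rfloor,\qquad Q=2^{2a},\qquad x=Q^C.
$$
Then $f=a^{o(1)}$ as $f\to\infty$. By (1), we can choose $w$ distinct primes $\ell>w^2$, all different from $B_Q$, with $\ell-1\mid f$. Let $P$ be their product. Since $\log P\le w\log(f+1)$, we have
\begin{equation}
\label{eq:P}
1+\log P\le f\qquad\text{and}\qquad P<2^a.
\end{equation}

Let $d\mid P$ and put $u=2^ad\le Q$. By (3), there are $\gg ux/(\varphi(u)\log x)$ primes $uh+1\le ux$. By the Brun--Titchmarsh inequality, the number of them with $\gcd(h,P)>1$ is at most
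$$
\sum_{\ell\mid P}\pi(ux;u\ell,1)\le\frac{4ux}{\varphi(u)\log x}\sum_{\ell\mid P}\frac1{\ell-1}\le\frac4w\cdot\frac{ux}{\varphi(u)\log x}.
$$
So, for large $f$, there are $\gg x/\log x\gg x/a$ positive integers $h\le x$ which are coprime to $P$ and make $2^adh+1$ prime.

We sum this over the $2^w-1$ divisors $d\ne P$ of $P$ and average over $h$. We find an integer $h\le x$, coprime to $P$, such that $2^adh+1$ is prime for $\gg 2^w/a\ge f^3$ of these divisors. Keep $f^2$ of the resulting primes. By \eqref{eq:P}, they are larger than $P$, so they are units modulo $P$. The exponent of $(\Z/P\Z)^*$ divides $f$. Hence, by (2) and \eqref{eq:P}, some nonempty subset of these primes has a product $N\equiv 1\pmod P$.

None of the primes is itself congruent to $1$ modulo $P$, because $d\ne P$ and $\gcd(2^ah,P)=1$. Thus $N$ is composite and squarefree. Moreover $N\equiv 1\pmod{2^ah}$, so $2^ahP\mid N-1$, and $N$ is Carmichael by Lemma \ref{lem:korselt}. Writing $N=2^nk+1$ with $k$ odd, we have $n\ge a$ and
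$$
\log k<\log N\le f^2\log(Qx+1)\ll f^2a=a^{1+o(1)}.
$$
Letting $f$ tend to infinity through the integers in (1) proves Theorem \ref{thm:2}. \qed

\begin{thebibliography}{99}

\bibitem{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, On distinguishing prime numbers from composite numbers, \emph{Ann. of Math.} \textbf{117} (1983), 173--206.

\bibitem{AL} A. Alahmadi and F. Luca, There are no Carmichael numbers of the form $2^np+1$ with $p$ prime, \emph{C. R. Math. Acad. Sci. Paris} \textbf{360} (2022), 1177--1181.

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, There are infinitely many Carmichael numbers, \emph{Ann. of Math.} \textbf{139} (1994), 703--722.

\bibitem{BFLS} W. Banks, C. Finch, F. Luca, C. Pomerance and P. St\u anic\u a, Sierpi\'nski and Carmichael numbers, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 355--376.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

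\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, \emph{Math. Z.} \textbf{243} (2003), 79--84.

\bibitem{CLP} J. Cilleruelo, F. Luca and A. Pizarro-Madariaga, Carmichael numbers in the sequence $(2^nk+1)_{n\ge 1}$, \emph{Math. Comp.} \textbf{85} (2016), 357--377; arXiv:1305.3580.

\bibitem{FMT} K. Ford, J. Maynard and T. Tao, Chains of large gaps between primes, arXiv:1511.04468.

\bibitem{Ga} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, \emph{Invent. Math.} \textbf{11} (1970), 329--339.

\bibitem{L1729} F. Luca, Yet another curious property of $1729$, \emph{Ramanujan J.} \textbf{70} (2026), Paper No. 74.

\bibitem{Lu} F. Luca, On Carmichael numbers of the form $2^np^m+1$, preprint (2026), arXiv:2606.28829.

\bibitem{LR} F. Luca and J. L. Randrianantenaina, There is no Carmichael number of the form $2^np^2+1$ with $p$ prime, \emph{Integers} \textbf{23} (2023), Paper No. A51.

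\bibitem{RU} J. L. Randrianantenaina and A. K. Uncu, One more curious property of $1729$: The only Carmichael number of the form $2^np^3+1$ with prime $p$, preprint (2026), arXiv:2611.24275.

\bibitem{Sch} W. M. Schmidt, The subspace theorem in diophantine approximations, \emph{Compositio Math.} \textbf{69} (1989), 121--173.

\bibitem{Wr} T. Wright, The impossibility of certain types of Carmichael numbers, \emph{Integers} \textbf{12} (2012), Paper No. A31.

\end{thebibliography}

\end{document}
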